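# Short proofs of the KK-equivalence of amalgamated free products and of the relative CPAP theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the full and reduced amalgamated free products of a countable family of separable C\*-algebras are KK-equivalent. Representations with a graded ping-pong decomposition factor through the reduced product, and the usual rotation homotopy preserves such decompositions. These two observations yield the inverse class and both inverse identities. We also prove Hasegawa's characterization of relative nuclearity by a single Hahn–Banach separation.

## 1. Results and previous work

Hasegawa's paper [H1] has two headline results. We prove both, the first without its nuclearity hypotheses. The two proofs are independent, and neither uses any result of [H1].

**Theorem 1.** *Let $I$ be a nonempty, at most countable set. For $i\in I$ let $B\subset A_i$ be a unital inclusion of separable C\*-algebras with a nondegenerate conditional expectation $E_i:A_i\to B$. Then the canonical surjection $\lambda:A\to A_r$ from the full amalgamated free product onto the reduced one is a KK-equivalence.*

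Here *nondegenerate* means that the GNS representation is faithful. This is part of the definition of $A_r$ in [H1]. So Theorem 1 contains Theorems C and D of [H1] and their common generalization in [H1, §8.2].

**Theorem 2** ([H1, Theorem A]). *Let $B\subset A$ be a unital inclusion of C\*-algebras with a conditional expectation $E$. The triple $(A,B,E)$ is nuclear (see Section 7) if and only if $\mathrm{id}_A$ is a point-norm limit of finite sums of compositions $A\to M_n(B)\to A$ of maps of the form*
$$a\mapsto [E(x_i^*ax_j)]_{i,j},\qquad [b_{ij}]_{i,j}\mapsto \sum_{i,j}y_i^*b_{ij}y_j\qquad (x_i,y_i\in A).$$

### Previous proofs of Theorem 1

Germain [G] treated nuclear $A_i$ with $B=\mathbb C$, and [H1] treated strongly nuclear inclusions. Both use absorption theorems of Voiculescu type. The general statement is due to Hasegawa [H2] and, independently for two factors, to Fima and Germain [FG]. The former also allows certain nonunital inclusions, and the latter allows degenerate expectations.

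These two proofs are the simplest I know of. Following Julg–Valette [JV] and Vergnioux [Ve], they construct Bass–Serre modules, identify them with parts of the Fock module, and define a class in $KK(A_r,A)$ by a Julg–Valette operator. A rotation homotopy, of a kind going back to Cuntz [C], shows that this class is a one-sided inverse.

The main difficulty is the other identity, for which the rotated representations must factor through $A_r$. In [H2] one finds a subspace depending on the rotation parameter, and checks case by case that it is cyclic and satisfies a freeness condition. In [FG] one uses completely positive radial multipliers. Both arguments are for two factors, and [H2] needs a further reduction for general $I$.

### What is new

The theorems and the rotation are known. The new observation is Lemma 4: the rotated representations have a ping-pong decomposition that *does not depend on the parameter*. It therefore suffices to inspect the unrotated representation, where the ping-pong property is immediate. The same lemma lets us define the inverse class as the endpoint of the rotation.

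No Bass–Serre modules, Julg–Valette operator, cyclicity computation, radial multipliers or absorption theorems are needed, and all countable $I$ are treated at once. Section 6 recovers the extra generality of [H2] and [FG].

The factorization criterion, Lemma 3, is a graded form of one that Hasegawa obtained in [H3] from a Cuntz–Pimsner model and the gauge-invariant uniqueness theorem. We do not use that result, because the graded form has a short direct proof.

Theorem 2 is proved in [H1] by Kirchberg's method [K]; compare [KR, Proposition 4.2]. That proof passes through the bidual, Fell's theorem on weak containment, a change-of-representation lemma and normalization lemmas for completely positive maps. We keep Kirchberg's use of the commutant, but separate only once and then use positivity. This removes all of those steps.

## 2. Notation for free products

In Sections 2–6, $A$ is the full amalgamated free product and representations are unital. Inner products are linear in the second variable. We use one standard fact about Hilbert modules [L, Chapter 4]:

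**(T)** If $Z$ is a Hilbert $D$-module and $D$ acts faithfully on a Hilbert space $H$, then $T\mapsto T\otimes1$ embeds $\mathcal L(Z)$ in $\mathcal B(Z\otimes_DH)$.

Put $A_i^\circ=\ker E_i$. A *reduced word* is a product $a_1\cdots a_n$ with $n\ge1$, $a_k\in A_{i_k}^\circ$ and $i_k\ne i_{k+1}$. The reduced words and $B$ span a dense subspace of $A$. Let $W_i$ be the set of reduced words with $i_1\ne i$ and $i_n\ne i$. Every reduced word lies in $A_i$ or in $A_iW_iA_i$, so these two sets also span a dense subspace.

We recall Voiculescu's construction [Vo]. Write the GNS module of $E_i$ as $B\oplus X_i^\circ$. The Fock module is
$$X=B\oplus\bigoplus_{i\in I,\ n\ge1}X_{i,n},\qquad X_{i,n}=\bigoplus_{i=i_1\ne i_2\ne\cdots\ne i_n}X_{i_1}^\circ\otimes_B\cdots\otimes_BX_{i_n}^\circ .$$
It carries a representation $\lambda:A\to\mathcal L(X)$, and $A_r=\lambda(A)$. The algebra $B$ preserves each summand, $A_i$ acts on $B\oplus X_{i,1}$ by its GNS representation, and
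$$\lambda(A_i^\circ)B\subset X_{i,1},\qquad \lambda(A_i^\circ)X_{j,n}\subset X_{i,n+1}\quad(j\ne i).\tag{1}$$

Put $J=\ker\lambda$. By (1), compressing $\lambda$ to $B\oplus X_{i,1}$ kills $A_iW_iA_i$. On $A_i$ the compression is the faithful GNS representation. It therefore defines a linear contraction $F_i:A\to A_i$ with
$$F_i|_{A_i}=\mathrm{id},\qquad F_i(A_iW_iA_i)=0,\qquad F_i(J)=0.\tag{2}$$

Fix an index $o\in I$.

## 3. Ping-pong representations

Call a representation $\pi$ of $A$ on a Hilbert space $H$ *ping-pong* if there is an orthogonal decomposition $H=\bigoplus_{i\in I,\,n\ge0}H_{i,n}$ into $\pi(B)$-invariant subspaces, possibly zero, such that
$$\pi(A_i^\circ)H_{j,n}\subset H_{i,n+1}\qquad(j\ne i).\tag{3}$$
We say that $H_{i,n}$ has *label* $(i,n)$.

**Example.** Let $B$ act faithfully on a Hilbert space $K$. By (T), $A_r$ acts faithfully on $X\otimes_BK$. By (1), the resulting representation of $A$ is ping-pong: give $B\otimes_BK$ the label $(o,0)$ and $X_{i,n}\otimes_BK$ the label $(i,n)$.

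**Lemma 3.** *Every ping-pong representation vanishes on $J$.*

*Proof.* Let $N=\{h\in H:\pi(J)h=0\}$. This is a closed $\pi(A)$-invariant subspace, since $J$ is an ideal. Put $H_i=\bigoplus_nH_{i,n}$ and $H_{i,-1}=0$. We show by induction on $n$ that $H_{i,n}\subset N$ for all $i$.

For $j\ne i$, the set $\pi(A_i^\circ)H_{j,n-1}$ lies in $H_{i,n}\cap N$, by (3) and induction. So it suffices to consider a vector $h\in H_{i,n}$ orthogonal to all these sets.

Let $j\ne i$. By (3), $h$ is also orthogonal to $\pi(A_i^\circ)H_{j,m}$ for $m\ne n-1$. It is orthogonal to $\pi(B)H_j=H_j$ as well. Thus $h\perp\pi(A_i)H_j$ for all $j\ne i$, which means
$$\pi(A_i)h\subset H_i .$$
By (3), $\pi(W_i)H_i\perp H_i$. Hence the functional $x\mapsto\langle h,\pi(x)h\rangle$ vanishes on $A_iW_iA_i$. By (2) and density,
$$\langle h,\pi(x)h\rangle=\langle h,\pi(F_i(x))h\rangle\qquad(x\in A).$$
Taking $x=y^*y$ with $y\in J$ gives $\pi(y)h=0$. So $h\in N$. ∎

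## 4. The rotation

Let $\pi$ be a representation of $A$ on a Hilbert space or Hilbert module $H$. Put
$$\widehat H=H\oplus\bigoplus_{k\in I\setminus\{o\}}X\otimes_BH,\qquad \widehat\pi=\pi\oplus\bigoplus_{k\in I\setminus\{o\}}\lambda\otimes1 .$$

For each $k\in I$ there is a distinguished copy of $H$ in $\widehat H$, which we call *root $k$*. Root $o$ is the first summand. For $k\ne o$, root $k$ is the part $B\otimes_BH$ of the $k$-th summand. We write the sum of the roots as $\ell^2(I)\otimes H$, with root $k$ equal to $\delta_k\otimes H$. On this sum $b\in B$ acts as $1\otimes\pi(b)$. Its complement is a direct sum of copies of the $X_{j,n}\otimes_BH$.

Let $q_i$ be the projection of $\ell^2(I)$ onto $\mathbb C(\delta_o-\delta_i)$, so that $q_o=0$. For $z$ in the unit circle define a unitary on $\widehat H$ by
$$u_i(z)=1+(z-1)(q_i\otimes1),$$
where $q_i\otimes 1$ is zero on the complement of the roots. Then $u_i(1)=1$, while $u_i(-1)$ exchanges roots $o$ and $i$ and fixes everything else.

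These unitaries commute with $\widehat\pi(B)$. So the universal property of $A$ gives representations $\pi_z$ of $A$ on $\widehat H$ with
$$\pi_z(a)=u_i(z)\,\widehat\pi(a)\,u_i(z)^*\qquad(a\in A_i).$$

**Lemma 4.** *Let $H$ be a Hilbert space.*

*(a) For every $\pi$, the representation $\pi_{-1}$ is ping-pong.*

*(b) If $\pi$ is ping-pong, then so is $\pi_z$ for every $z$.*

*Proof.* All the subspaces labelled below are $B$-invariant, so we only need to check (3).

(a) Give root $j$ the label $(j,0)$, and each copy of $X_{j,n}\otimes_BH$ the label $(j,n)$. Let $a\in A_i^\circ$ and $j\ne i$. The unitary $u_i(-1)$ sends root $j$ to a root other than $o$. By (1), $\widehat\pi(a)$ sends that root into a copy of $X_{i,1}\otimes_BH$, which $u_i(-1)$ fixes. This proves (3) for $n=0$. For $n\ge1$ no roots are involved, and (3) follows directly from (1).

(b) Give $\ell^2(I)\otimes H_{j,m}$ the label $(j,m)$, and each copy of $X_{j,n}\otimes_BH_{l,m}$ the label $(j,n+m)$. Then $\widehat\pi$ satisfies (3): on the first summand by hypothesis, and on the others by (1). All roots are labelled in the same way, so $u_i(z)$ and $u_i(z)^*$ preserve the subspace with any given label. Hence $\pi_z$ satisfies (3) too. ∎

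## 5. Proof of Theorem 1

We use only formal properties of KK [Bl, §§17–18]. Let $C,D$ be separable and let $Z$ be a countably generated Hilbert $D$-module. Let $\phi,\psi:C\to\mathcal L(Z)$ be \*-homomorphisms that agree modulo $\mathcal K(Z)$. Write $[\phi,\psi]\in KK(C,D)$ for the class of the Kasparov module
$$\Big(Z\oplus Z,\ \phi\oplus\psi,\ \begin{pmatrix}0&1\\1&0\end{pmatrix}\Big),$$
with the first summand even and the second odd.

This class is additive under direct sums, is zero if $\phi=\psi$, and is constant along point-norm continuous paths of such pairs. For $Z=C=D$ we have $[\mathrm{id},0]=1_D$. Kasparov products with a \*-homomorphism are given by pullback and pushforward.

Let $D$ be $A$ or $A_r$. Apply Section 4 to the Hilbert $D$-module $D$, on which $A$ acts by left multiplication (through $\lambda$ if $D=A_r$). This gives a countably generated module $\widehat D$ and representations $\phi_z^D:A\to\mathcal L(\widehat D)$. Also define the \*-homomorphism
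$$\psi^D=0\oplus\bigoplus_{k\ne o}\lambda\otimes1:A\to\mathcal L(\widehat D).$$
It vanishes on $J$.

Since $D$ is unital, $u_i(z)-1$ and the projection onto root $o$ are compact. Hence $\phi_z^D(a)-\psi^D(a)$ is compact and norm continuous in $z$. This is clear for $a\in A_i$, and follows for all $a\in A$ because the $A_i$ generate $A$.

The construction commutes with tensoring on the right. Thus $\widehat A\otimes_AA_r=\widehat{A_r}$, with $\phi_z^A\otimes1=\phi_z^{A_r}$ and $\psi^A\otimes1=\psi^{A_r}$. Likewise, let $D$ act faithfully on a Hilbert space $H$, and let $\pi$ be the resulting representation of $A$. Then $\widehat D\otimes_DH=\widehat H$ and $\phi_z^D\otimes1=\pi_z$. By (T), $\ker\phi_z^D=\ker\pi_z$.

For $D=A$, take any faithful representation and apply Lemma 4(a). For $D=A_r$, take the Example and apply Lemma 4(b). Lemma 3 then gives
$$\phi_{-1}^A(J)=0,\qquad\qquad \phi_z^{A_r}(J)=0\quad\text{for all }z.$$

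Denote the induced maps on $A_r$ by bars, and put
$$\alpha=[\bar\phi_{-1}^A,\bar\psi^A]\in KK(A_r,A).$$
Moving $z$ from $-1$ to $1$ along the circle gives
$$\lambda^*\alpha=[\phi_{-1}^A,\psi^A]=[\phi_1^A,\psi^A]=1_A,$$
$$\lambda_*\alpha=[\bar\phi_{-1}^{A_r},\bar\psi^{A_r}]=[\bar\phi_1^{A_r},\bar\psi^{A_r}]=1_{A_r}.$$
The last equality in each line holds because, at $z=1$, the pair is the direct sum of $(\mathrm{id},0)$ and a pair of equal maps. So $\alpha$ is a two-sided inverse of $[\lambda]$. ∎

## 6. Two extensions

This section is not needed for Theorem 1. It shows that the argument also gives the more general KK-equivalences of [FG] and [H2].

**Degenerate expectations.** Drop nondegeneracy. The Fock module, the inclusions (1), Section 4 and the maps $\phi_z^A$ are unaffected. Now define
$$F_i(x)=\langle\delta_i\otimes1,\ \phi_{-1}^A(x)(\delta_i\otimes1)\rangle .$$
Under $\phi^A_{-1}$, the algebra $A_i$ acts on root $i$ by left multiplication. The proof of Lemma 4(a) applies verbatim to modules, and shows that $W_i$ maps root $i$ into its orthogonal complement. So $F_i$ is the identity on $A_i$ and vanishes on $A_iW_iA_i$.

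Let $J_v$ be the largest ideal on which all $F_i$ vanish, that is, the common kernel of their GNS representations. Put $A_v=A/J_v$. For two factors this is the vertex-reduced product of [FG].

Now (2), and hence Lemma 3, holds with $J_v$ in place of $J$. By the Example, $\lambda(J_v)=0$. Lemmas 3 and 4(a) give $J_v\subset\ker\phi_{-1}^A$, and the definition of $F_i$ gives the reverse inclusion. So if $\pi$ is faithful on $A$, then $\pi_{-1}$ is a ping-pong representation with kernel exactly $J_v$.

Use this representation in place of the Example in Section 5, with $D=A_v$ in place of $D=A_r$. The same proof shows that $A\to A_v$ is a KK-equivalence.

**Nonunital inclusions.** In the quasi-unital setting of [H2], adjoin a new unit to $B$ and to each $A_i$. The unitization of a nondegenerate expectation is nondegenerate and has the same kernel. So the full and reduced products become $A^+$ and $A_r^+$, by the universal property and by the characterization through freeness, respectively. By Theorem 1, $[\lambda^+]$ is invertible. Split exactness identifies $[\lambda^+]$ with $[\lambda]\oplus1_{\mathbb C}$, so $[\lambda]$ is invertible.

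## 7. Proof of Theorem 2

Now $B\subset A$ is any unital inclusion with a conditional expectation $E$. Let $Y=L^2(A,E)\otimes_BA$, with its natural left action of $A$.

Let $C$ be a C\*-algebra and $\sigma$ a nondegenerate representation of $A\otimes_{\max}C$ on $H$, with restrictions $\sigma_A$ and $\sigma_C$. Define a representation $\widetilde\sigma$ of $A\otimes_{\max}C$ on $Y\otimes_{\sigma_A}H$ by
$$\widetilde\sigma(a\otimes c)(\xi\otimes h)=a\xi\otimes\sigma_C(c)h .$$
By definition [H1, §4], $(A,B,E)$ is *nuclear* if $\ker\widetilde\sigma\subset\ker\sigma$ for all $C$ and $\sigma$.

Let $Y_0\subset Y$ be the dense submodule of finite sums $\xi=\sum_ix_i\otimes y_i$ with $x_i,y_i\in A$. For such $\xi$ put
$$\Omega_\xi(a)=\langle\xi,a\xi\rangle=\sum_{i,j}y_i^*E(x_i^*ax_j)y_j .$$
These are exactly the compositions in Theorem 2. Padding with zeros makes the matrix size the same for any finite number of them. Let $\mathcal C$ be the convex cone of their finite sums. We must show that $(A,B,E)$ is nuclear if and only if $\mathrm{id}_A$ lies in the point-norm closure of $\mathcal C$.

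Both directions use the identity
$$\langle\xi\otimes h',\widetilde\sigma(a\otimes c)(\xi\otimes h)\rangle=\langle h',\sigma(\Omega_\xi(a)\otimes c)h\rangle ,\tag{4}$$
which is immediate from the definition of the inner product.

**Approximation implies nuclearity.** For $\theta=\sum_{k=1}^m\Omega_{\xi_k}\in\mathcal C$, put $Vh=(\xi_k\otimes h)_{k=1}^m$. Then $V^*V=\sigma_A(\theta(1))$. For $x$ in the algebraic tensor product $A\odot C$, (4) gives
$$\|\sigma((\theta\otimes\mathrm{id})(x))\|=\|V^*\widetilde\sigma(x)^{\oplus m}V\|\le\|\theta(1)\|\,\|\widetilde\sigma(x)\| .$$
Letting $\theta\to\mathrm{id}_A$ gives $\|\sigma(x)\|\le\|\widetilde\sigma(x)\|$. By density, $\ker\widetilde\sigma\subset\ker\sigma$.

**Nuclearity implies approximation.** Suppose that $(A,B,E)$ is nuclear but approximation fails. Then some $(a_1,\dots,a_p)\in A^p$ lies outside the closure of the convex cone $\{(\theta(a_1),\dots,\theta(a_p)):\theta\in\mathcal C\}$. By Hahn–Banach there are $f_1,\dots,f_p\in A^*$ with
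$$\operatorname{Re}\sum_kf_k(a_k)<0\le\operatorname{Re}\sum_kf_k(\Omega_\xi(a_k))\qquad(\xi\in Y_0).\tag{5}$$

Write each $f_k$ as a linear combination of four positive functionals. Let $(\pi,H,h)$ be the GNS triple of the sum $f$ of all these positive functionals. A positive functional dominated by $f$ has the form $\langle h,\pi(\cdot)ch\rangle$ with $c\in\pi(A)'$ [BO, Proposition 3.8.3]. Hence $f_k=\langle h,\pi(\cdot)c_kh\rangle$ for some $c_k\in\pi(A)'$.

Take $C=\pi(A)'$ and $\sigma(a\otimes c)=\pi(a)c$. Let $x$ be the self-adjoint part of $\sum_ka_k\otimes c_k$. By (4), the inequalities (5) say that
$$\langle h,\sigma(x)h\rangle<0\le\langle\xi\otimes h,\widetilde\sigma(x)(\xi\otimes h)\rangle\qquad(\xi\in Y_0).$$
The vectors $\xi\otimes h$ with $\xi\in Y_0$ form a dense subspace, because $h$ is cyclic and $\xi\otimes\pi(a)h=\xi a\otimes h$. Therefore $\widetilde\sigma(x)\ge0$. By nuclearity $\sigma$ factors through $\widetilde\sigma$, so $\sigma(x)\ge0$. This contradicts the first inequality. ∎
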